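# Exponential Regularity for Ideals with Linear Syzygies

Claude

*Autonomous unpublished manuscript*

Fix a field $k$, and give $S=k[x_1,\dots,x_n]$ its standard grading. For a finitely generated graded $S$-module $M$ with graded Betti numbers $\beta_{i,j}(M)$, put
$$t_i(M)=\max\{\,j \mid \beta_{i,j}(M)\ne 0\,\},$$
so that $\operatorname{reg} M=\max_i\,(t_i(M)-i)$. If $I$ is a homogeneous ideal containing no linear form, then $S/I$ has *property $N_p$* when $t_i(S/I)\le i+1$ for $1\le i\le p$. Thus $N_1$ means that $I$ is generated by quadrics, and $N_2$ means that in addition their syzygies are generated by linear ones.

Under $N_1$ alone the regularity can be doubly exponential in $n$ ([MM82], [BaSt88]), but in those examples the large degrees already occur among the first syzygies. Huneke asked whether such growth is still possible once the degrees of the first syzygies are controlled. In [DHS13, §1] it is recorded that no ideal was known whose regularity exceeds $n/2$ times $\max_{i\le2}(t_i-i)$. Constantinescu, Kahle and Varbaro [CKV19, Question 1.1] state the following as an open problem:

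> Is there a family of ideals $I_n\subset k[x_1,\dots,x_n]$ with property $N_2$ for which $\lim_{n\to\infty}\operatorname{reg}(S/I_n)/n>0$?

Monomial ideals cannot form such a family, since their regularity is $O(\log n)$ [DHS13]. Ullery [Ul14] produced arbitrarily large jumps after $p$ linear steps, but with too many variables to decide the question. The fastest growth known to us under $N_p$, for $p\ge 2$, has order $n^{1/p}$ [ACI15, §6]. In the other direction, McCullough [Mc12] bounds the regularity in terms of the first *half* of the resolution.

In this note we answer the question affirmatively, for every $p$ and over every field. For all large $n$ we construct ideals with property $N_p$ and
$$\operatorname{reg} S/I\ \ge\ 2^{\,c\,n^{1/p}},\qquad c=c(p)>0,$$
and *prime* ideals for which the same holds with $n^{1/(p+3)}$ in place of $n^{1/p}$. If one asks only that $t_i\le 2i$ for $i\le p$, we obtain regularity $2^{cn}$. So no fixed number of steps of a resolution bounds the regularity by a polynomial in $n$. We do not decide whether doubly exponential growth can occur.

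Our examples illustrate the idea of Bayer, Charalambous and Popescu [BCP99] that regularity should be examined one corner of the Betti diagram at a time, and that a corner is computed by the last nonzero value of the Hilbert function of a finite length submodule. Corners can be prescribed at will if the number of variables is free [BCP99, Example 3.3]. Here we need a very deep finite length submodule which uses few variables and which the first $p$ columns do not detect.

In the first two sections we describe an operation that doubles the depth of such a submodule, adds a fixed number of variables, and preserves a fixed bound on the first $p$ steps. Doubling an exponent with each new block of variables is familiar from [MM82]; what is new is the control of the syzygies. In the third section we pass to property $N_p$ and to prime ideals, using devices of Ullery and of McCullough and Peeva.

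## 1 Corners and truncations

A nonzero Betti number is *extremal* if no other nonzero entry of the Betti diagram lies weakly below it and weakly to its right. A module of finite length has just one, namely the last nonzero value of its Hilbert function [BCP99, Theorem 1.2]. We need the following variant, which is implicit in the proof of [BCP99, Theorem 1.6].

All modules are finitely generated and graded. A superscript on $t_i$ indicates the ring, and $t_i=-\infty$ if $\operatorname{Tor}_i$ vanishes. The *top degree* of a nonzero finite length module is the largest degree in which it is nonzero.

**Proposition 1.1** *Let $H\subset M$ be a nonzero finite length submodule of top degree $m$. Suppose that $M/H$ has positive depth and regularity at most $m$. Then $\operatorname{reg} M=m$, and the only extremal Betti number of $M$ is $\beta_{n,n+m}(M)=\dim H_m$.*

**Proof.** Since $\operatorname{reg} H=m$, we have $\operatorname{reg} M\le m$. The Koszul complex identifies $\operatorname{Tor}_n(M,k)_{n+m}$ with the socle of $M$ in degree $m$. The socle lies in $H$ and contains $H_m$, so $\beta_{n,n+m}=\dim H_m\neq0$. This entry lies in the last possible row and the last possible column. ∎

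The next estimates are standard.

**Lemma 1.2** *Let $M$ be an $S$-module, and let $S'=S[y_1,\dots,y_g]$.*

a) *If $X_a\to\cdots\to X_0\to M\to0$ is exact, then $t_a(M)\le\max_{0\le b\le a}t_{a-b}(X_b)$.*

b) *$\beta_{i,j}(M_{\ge r})=\beta_{i,j}(M)$ whenever $j>i+r$.*

c) *If $M$ is an $S'$-module which is finite over $S$, then $t^{S'}_a(M)\le\max_{0\le b\le a}\,(t^S_{a-b}(M)+b)$.*

d) *Let $M$ be an $S'$-module which is bigraded by degree in $x$ and in $y$, with nonnegative $y$-degrees. Let $M^{[m]}$ be its part of $y$-degree $m$, graded by $x$-degree. Then $t_a^{S'}(M)\ge t_a^S(M^{[m]})$.*

**Proof.** For a), split the sequence into short exact sequences and apply $\operatorname{Tor}$. For b), the Koszul homology of $M$ in position $i$ and degree $j$ involves only $M_{j-i-1}$, $M_{j-i}$ and $M_{j-i+1}$. For c), adjoin the $y$'s one at a time; each new Koszul complex is a mapping cone on the previous one.

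For d), take the minimal bigraded $S'$-resolution of $M$. Its part of $y$-degree $m$ is a free $S$-resolution of $M^{[m]}$. Every generator of the latter has the $x$-degree of some generator of the former in the same position. ∎

From now on fix $p\ge1$. We call $M$ *$p$-linear* if it vanishes in negative degrees and $t_i(M)\le i$ for $0\le i\le p$. By Lemma 1.2 b),
$$t_i(M)\le i+r\ \text{ for } 0\le i\le p\quad\Longrightarrow\quad M_{\ge r}(r)\ \text{ is $p$-linear.}\tag{$*$}$$

Let $A=k[z_0,\dots,z_p]$, and let $\phi:A\to A$ be the $k$-algebra map $z_i\mapsto z_i^2$. For an $A$-module $M$, put $\phi^*M=M\otimes_{A,\phi}A$, with $\deg(m\otimes f)=2\deg m+\deg f$. The ring $A$ is free over $\phi(A)$, with the square-free monomials as a basis. Hence $\phi^*$ is exact, it takes $A(-j)$ to $A(-2j)$, and $t_i(\phi^*M)=2t_i(M)$. Define
$$\Psi M=(\phi^*M)_{\ge 2p}(2p).$$
Finally, put
$$B_0=\big(A/(z_0^{p+1},\dots,z_p^{p+1})\big)_{\ge p^2}(p^2),\qquad B_s=\Psi^sB_0 .$$

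**Proposition 1.3**

a) *The functor $\Psi$ is exact. It preserves $p$-linearity and torsion-freeness.*

b) *$B_s$ is $p$-linear of finite length. Its top degree is $2^s+p-1$, and it is one-dimensional in that degree.*

**Proof.** Exactness is clear. If $M$ is $p$-linear, then $t_i(\phi^*M)\le 2i\le i+2p$ for $i\le p$, so $(*)$ applies. If $M$ embeds in a free module, then so do $\phi^*M$ and its truncations. This proves a).

The complete intersection defining $B_0$ has $t_i=(p+1)i\le i+p^2$ for $i\le p$, and its socle is one-dimensional of degree $p^2+p$. This gives b) for $s=0$. If $B$ has top degree $D\ge p$, then $\phi^*B$ has top degree $2D+p+1$, with top component $B_D\otimes z_0\cdots z_p$. So $\Psi B$ has top degree $2D-p+1$, and b) follows by induction. ∎

## 2 Doubling a corner with quadrics

The corner of $B_s$ is exponentially deep, but $B_s$ also has exponentially many generators. We now write these generators as products of $s+1$ new variables, which act as digits.

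In this section $P$ is a polynomial ring in variables called $y$. Modules over $P\otimes A$ are finite over $A$, and are bigraded by nonnegative $y$-degrees and $z$-degrees. We write $M_j$ for the part of $z$-degree $j$, $M^{[m]}$ for the part of $y$-degree $m$, and $M\langle1\rangle$ for $M$ with its $y$-degrees raised by one. The numbers $t^A_i$, $t^P_i$ and $t_i^{P\otimes A}$ refer to the $z$-degree, the $y$-degree and the total degree respectively. The functors $\phi^*$ and $\Psi$ change only the $z$-degree, and they respect the action of $P$.

Consider the graded $P$-modules
$$K_j(M)=\operatorname{Tor}_j^A(M,k)_j .$$
In particular $K_0(M)=M_0$.

**Lemma 2.1** *If $M$ is $p$-linear over $A$, there are exact sequences of $P\otimes A$-modules*
$$0\to\Omega_{b+1}\to L_b\to\Omega_b\to0,\qquad 0\le b\le p,$$
*with $\Omega_0=M$ and $L_b=K_b(M)\otimes_kA(-b)$. Moreover $t_i^A(\Omega_b)\le i+b$ whenever $i+b\le p$.*

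**Proof.** Suppose that $\Omega_b$ has been constructed, with $b\le p$, and that over $A$ it is the $b$th syzygy module in the minimal resolution of $M$. It is then generated over $A$ by $(\Omega_b)_b$. This is a $P$-module, which the connecting homomorphisms identify with $K_b(M)$. The multiplication map $L_b\to\Omega_b$ is $P\otimes A$-linear, and it is a minimal free cover over $A$. Let $\Omega_{b+1}$ be its kernel. The last assertion holds because $t_i^A(\Omega_b)=t_{i+b}^A(M)$. ∎

Put $\epsilon_0=0$ and $\epsilon_j=1$ for $j\ge1$. We call $M$ *admissible* if it is $p$-linear over $A$ and
$$t_a^P\big(K_j(M)\big)\le 2a+\epsilon_j\qquad\text{whenever } a+j\le p .$$
These bounds do not involve the number of variables of $P$.

**Proposition 2.2** *If $M$ is admissible, then $t_a^{P\otimes A}(M)\le 2a$ for $0\le a\le p$.*

**Proof.** For $0\le b\le a$ we have
$$t_{a-b}^{P\otimes A}(L_b)=t^P_{a-b}(K_b(M))+b\le 2(a-b)+\epsilon_b+b\le 2a.$$
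Now apply Lemma 1.2 a) to the sequence $L_a\to\cdots\to L_0\to M\to 0$. ∎

Let $P'=P[w]$ be obtained by adjoining one variable $w_\alpha$, of $y$-degree one, for each of the $\binom{3p}{p}$ monomials $\alpha\in A_{2p}$. For a $P\otimes A$-module $M$, define
$$\Phi M=(M_0\otimes_kA)\ \oplus\ (\Psi M)\langle1\rangle .$$
We let $w_\alpha$ kill the second summand and map the first into the second by
$$m\otimes f\longmapsto m\otimes f\alpha\in(\phi^*M)_{\ge 2p}.$$
These maps are $P\otimes A$-linear, and the composite of any two of them is zero. So $\Phi$ is an exact functor to $P'\otimes A$-modules.

If $M$ is generated by one element of bidegree $(0,0)$, then so is $\Phi M$. Indeed, $\phi^*M$ is then generated over $A$ by $M_0\otimes1$, so $\Psi M$ is generated by $M_0\otimes A_{2p}$.

The following is the main step.

**Theorem 2.3** *If $M$ is admissible, then so is $\Phi M$.*

**Proof.** Over $A$, the module $\Phi M$ is the sum of $\Psi M$ and a free module generated in degree zero. It is therefore $p$-linear by Proposition 1.3. Write $K_b=K_b(M)$, and use the sequences of Lemma 2.1.

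We first bound $K_0(\Phi M)=(\Phi M)_0$. The functor
$$M\longmapsto(\Phi M)_0=M_0\oplus(\phi^*M)_{2p}\langle1\rangle$$
is exact. So there is an exact sequence of $P'$-modules $X_p\to\cdots\to X_0\to K_0(\Phi M)\to0$, with $X_b=(\Phi L_b)_0$. Explicitly,
$$X_0=K_0\otimes_k k[w]/(w)^2,\qquad X_b=K_b\langle1\rangle\otimes_kA_{2p-2b}\quad(1\le b\le p),$$
and the new variables kill $X_b$ for $b\geq1$.

Let $a\le p$. The ring $k[w]/(w)^2$ has $t_0=0$, and $t_i\le i+1\le2i$ for $i\ge1$. The Künneth formula thus gives $t_a^{P'}(X_0)\le2a$. For $1\le b\le a$, Lemma 1.2 c) gives
$$t_{a-b}^{P'}(X_b)\le 1+\max_{0\le i\le a-b}\big(2(a-b-i)+1+i\big)=2(a-b)+2\le 2a .$$
By Lemma 1.2 a), $t_a^{P'}(K_0(\Phi M))\le2a$.

Now let $1\le j\le p$. The free summand has no higher $\operatorname{Tor}$, so $K_j(\Phi M)=K_j(\Psi M)\langle1\rangle$, and the new variables kill this module. We claim that for $0\le b\le p-j$ the sequence
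$$0\to K_j(\Psi\Omega_{b+1})\to K_j(\Psi L_b)\to K_j(\Psi\Omega_b)\to0$$
is exact. It is part of the long exact sequence of $\operatorname{Tor}^A(\,\cdot\,,k)$ in $z$-degree $j$, so it suffices to examine the two neighboring terms.

The term on the left is $\operatorname{Tor}^A_{j+1}(\Psi\Omega_b,k)_j$. It is zero because $\Psi\Omega_b$ vanishes in negative degrees. By Lemma 1.2 b), the term on the right is
$$\operatorname{Tor}^A_{j-1}(\Psi\Omega_{b+1},k)_j\cong\operatorname{Tor}^A_{j-1}(\phi^*\Omega_{b+1},k)_{2p+j}.$$
It is zero because $t^A_{j-1}(\phi^*\Omega_{b+1})\le2(j+b)\le2p$. This proves the claim.

Splicing these sequences, we obtain an exact sequence of $P$-modules
$$K_j(\Psi L_{p-j})\to\cdots\to K_j(\Psi L_0)\to K_j(\Psi M)\to0 .$$
Here $K_j(\Psi L_b)=K_b\otimes_kK_j\big(\Psi(A(-b))\big)$ is a direct sum of copies of $K_b$. So for $a\le p-j$, Lemma 1.2 a) gives
$$t_a^P(K_j(\Psi M))\le\max_{0\le b\le a}\big(2(a-b)+\epsilon_b\big)= 2a .$$
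Raising the degree by one and applying Lemma 1.2 c), we get $t_a^{P'}(K_j(\Phi M))\le2a+1$. ∎

If $N$ is a module generated in degree zero over a polynomial ring $S$, its *idealization* is the ring $S\ltimes N=S\oplus N(-1)$ in which $N\cdot N=0$. It is the quotient of $S[y_1,\dots,y_g]$, where $g=\dim N_0$, by a bigraded ideal containing no linear form.

Let $R_0=A\ltimes B_0$. The degree zero part of $B_0$ has as a basis the monomials $(z_0\cdots z_p)^p/\alpha$, where $\alpha\in A_p$ is a monomial. So here $g=\binom{2p}{p}$. Put
$$R_s=\Phi^sR_0 .$$
This is a cyclic module $T_s/I_s$ over a polynomial ring $T_s$ in
$$n_s=p+1+\binom{2p}{p}+s\binom{3p}{p}$$
variables.

**Theorem 2.4** *The ideal $I_s$ is generated by quadrics, $\dim R_s=p+1$, and in the standard grading:*

a) *$t_a(R_s)\le 2a$ for $a\le p$.*

b) *$t_{p+1}(R_s)\ge 2^s+2p$.*

c) *$H^0_{\mathfrak m}(R_s)=B_s(-s-1)$. The quotient of $R_s$ by this submodule has regularity at most $s$.*

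d) *$\operatorname{reg} R_s=2^s+s+p$. The only extremal Betti number lies in the last column and equals one.*

**Proof.** The module $R_0$ is $p$-linear over $A$. We have $K_0(R_0)=k[y]/(y)^2$, and for $j\ge1$ the module $K_j(R_0)$ is a sum of copies of $k\langle1\rangle$. So $R_0$ is admissible, and a) follows from Theorem 2.3 and Proposition 2.2.

As $A$-modules,
$$(\Phi M)^{[m]}=\big((M^{[m]})_0\otimes_kA\big)\oplus\Psi\big(M^{[m-1]}\big).$$
By induction on $s$ and Proposition 1.3, it follows that $R_s^{[0]}=A$, that $R_s^{[m]}$ is torsion-free for $m\le s$, that $R_s^{[s+1]}=B_s$, and that $R_s^{[m]}=0$ for $m>s+1$. In particular $\dim R_s=p+1$. The formula also shows that each application of $\Phi$ increases the dimension in total degree one by $\dim A_{2p}$. Hence $I_s$ contains no linear form, and by a) it is generated by quadrics.

The corner of $B_s$ over $A$ gives $t^A_{p+1}(B_s)=(2^s+p-1)+(p+1)$. So b) follows from Lemma 1.2 d).

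Being the part of highest $y$-degree, $B_s$ is a $T_s$-submodule of $R_s$. In the total grading it is $B_s(-s-1)$, which has top degree $2^s+s+p$. The quotient is the sum of the $R_s^{[m]}$ with $m\le s$, so it has positive depth. Each of these summands is $p$-linear and, being torsion-free, has projective dimension at most $p$ over $A$. Its whole resolution is therefore linear. So the quotient has regularity at most $s$ over $A$, and also over $T_s$ by Lemma 1.2 c). This proves c), and d) follows from Proposition 1.1. ∎

Theorem 2.4 is sharp in two respects. First, quadrics defining a ring of dimension $\delta\geq1$ have regularity at most $(2^n+n+1)^{2^{\delta-1}}$ by [CS05], so in dimension $p+1$ the growth cannot be faster than $2^{O(n)}$. Second, a standard argument shows that the dimension cannot be lowered.

**Proposition 2.5** *Let $I\subset S$ be generated by quadrics, with $t_a(S/I)\le2a$ for $a\le p$. If $\dim S/I\le p$, then $\operatorname{reg} S/I\le n$.*

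**Proof.** We may assume that $k$ is infinite. Let $\delta=\dim S/I$, and let $\bar S$ be the quotient of $S$ by a regular sequence of $n-\delta$ quadrics in $I$. Then $\operatorname{reg}\bar S=n-\delta$.

From the minimal resolution $F_\bullet$ of $S/I$, Shamash's construction [Sh69] produces an $\bar S$-free resolution $G_\bullet$ in which $G_a$ is a sum of copies of the modules $F_{a-2j}\otimes\bar S(-2j)$, for $j\geq0$. For $a\le\delta$, the module $G_a$ is thus generated in degrees at most $2a$, and $\operatorname{reg} G_a\le 2a+n-\delta$.

The cokernel $\Omega$ of $G_{\delta+1}\to G_\delta$ is zero or maximal Cohen–Macaulay over $\bar S$. Reducing modulo a linear system of parameters gives $\operatorname{reg}\Omega\le2\delta+n-\delta$. The exact sequence $0\to\Omega\to G_{\delta-1}\to\cdots\to G_0\to S/I\to0$ now yields $\operatorname{reg} S/I\le n$. ∎

## 3 Linear syzygies and prime ideals

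Ullery [Ul14] uses idealization to turn a module whose resolution begins linearly into an ideal with the same feature. The cost is one variable for each generator of the module. Theorem 2.4 supplies modules for which this cost is only polynomial in $s$.

**Theorem 3.1** *For all $p,s\ge1$ there is an ideal $J$, in a polynomial ring $S$ with at most $2n_s^{\,p}$ variables, such that $S/J$ has property $N_p$ and*
$$t_{p+1}(S/J)\ge 2^s+p,\qquad \operatorname{reg} S/J=2^s+s+1 .$$

**Proof.** Write $T=T_s$ and $R=R_s$, with the standard grading, and let $M=R_{\ge p}(p)$. For $i\le p$ we have $t_i(R)\le2i\le i+p$, so $M$ is $p$-linear over $T$ by $(*)$. Put $S/J=T\ltimes M$. The number of variables is $n_s+\dim R_p\le 2n_s^{\,p}$.

As a $T$-module $S/J=T\oplus M(-1)$, so $t_i^T(S/J)\le i+1$ for $i\le p$. By Lemma 1.2 c) the same holds over $S$, which is property $N_p$.

Since $t_{p+1}(R)\ge2^s+2p>2p+1$, Lemma 1.2 b) gives $t^T_{p+1}(M)\ge2^s+p$. By Lemma 1.2 d), the same bound holds for $t^S_{p+1}(S/J)$.

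Let $H=H^0_{\mathfrak m}(R)$. Then $H_{\ge p}(p-1)$ is a finite length submodule of $S/J$, of top degree $2^s+s+1$. Over $T$ the quotient is $T\oplus(R/H)_{\ge p}(p-1)$, which has positive depth. By Theorem 2.4 c) and Lemma 1.2 b), c), its regularity is at most $\max(s,p)-p+1\le s+1$. Now apply Proposition 1.1. ∎

The case $p=2$ of the next statement answers [CKV19, Question 1.1].

**Corollary 3.2** *For each $p\ge1$ there is a constant $c>0$ such that, for all large $n$, some quotient of $k[x_1,\dots,x_n]$ has property $N_p$ and regularity at least $2^{\,c\,n^{1/p}}$.*

**Proof.** Put $C=\binom{3p}{p}$, so that $n_s\le(s+2)C$. Take the largest $s$ with $2((s+2)C)^p\le n$. For large $n$ we have $s\ge n^{1/p}/(3C)$. Adjoining unused variables to the ring of Theorem 3.1 does not change its Betti numbers. ∎

To obtain prime ideals we replace the idealization by a variant of the Rees-like algebra of McCullough and Peeva [MP18], and the truncation by a Veronese subring. For a module $M$ over a polynomial ring $T$, let $M^{(d)}=\bigoplus_mM_{md}$. This defines an exact functor to modules over the standard graded ring $S_0=\operatorname{Sym}(T_d)$.

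We need Green's vanishing theorem [Gr84]. We include the characteristic-free argument, which follows [BCR11].

**Lemma 3.3** *If $l\ge0$ and $ed\ge l+a$, then $t_l^{S_0}\big(T(-a)^{(d)}\big)\le l+e$.*

**Proof.** Let $Z_l$, $\mathcal B_l$ and $H_l$ be the cycles, boundaries and homology of the Koszul complex over $T$ on a basis of $T_d$. We show by induction that $\operatorname{reg} Z_l\le l(d+1)$. This is clear for $l=0$.

If it holds for $l$, then $H_l$ is generated in degrees at most $l(d+1)$. Since $\mathfrak m^d$ kills $H_l$, it vanishes in degrees $\ge l(d+1)+d$. Hence $\operatorname{reg}\mathcal B_l\le l(d+1)+d$. The exact sequence
$$0\to Z_{l+1}\to\wedge^{l+1}T_d\otimes T(-(l+1)d)\to\mathcal B_l\to0$$
then gives the bound for $l+1$.

Finally $\operatorname{Tor}^{S_0}_l(T(-a)^{(d)},k)_m=(H_l)_{md-a}$. If $m>l+e$, then $md-a\ge l(d+1)+d$, so this space is zero. ∎

**Theorem 3.4** *For each $p\ge1$ there is a constant $c>0$ such that, for all large $n$, there is a homogeneous prime ideal $\mathfrak p\subset S=k[x_1,\dots,x_n]$ for which $S/\mathfrak p$ has property $N_p$ and*
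$$\operatorname{reg} S/\mathfrak p\ \ge\ 2^{\,c\,n^{1/(p+3)}} .$$

**Proof.** Let $s\ge1$, and let $T/I$ be the ring given by Theorem 2.4 with $p+1$ in place of $p$. Then $t_j(I)\le2j+2$ for $j\le p$. Put $d=p+3$, and consider the graded subring
$$D=T\oplus I\tau\ \subset\ T[\tau]/(\tau^2-z_0z_1),\qquad\deg\tau=1 .$$
It is a domain. Since $I$ is generated by quadrics and $d\ge3$, the domain $D^{(d)}$ is generated by $D_d$. Write $D^{(d)}=S/\mathfrak p$ with $S=\operatorname{Sym}(D_d)$. For fixed $p$, the number of variables is at most $2\dim T_d=O(s^{\,p+3})$.

Over $S_0$ we have $D^{(d)}=T^{(d)}\oplus I(-1)^{(d)}$. Let $i\le p$. Lemma 3.3, with $a=0$ and $e=1$, gives $t_i(T^{(d)})\le i+1$.

Let $F_\bullet$ be the minimal resolution of $I(-1)$. For $j\le i$, the module $F_j$ is a sum of modules $T(-a)$ with $a\le2j+3$. Since
$$(j+1)d\ \ge\ p+j+3\ \ge\ (i-j)+(2j+3),$$
Lemma 3.3, with $l=i-j$ and $e=j+1$, gives $t_{i-j}(F_j^{(d)})\le i+1$. By Lemma 1.2 a), $t_i(I(-1)^{(d)})\le i+1$. By Lemma 1.2 c), the ring $S/\mathfrak p$ has property $N_p$.

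It remains to bound the regularity. We have $H^1_{\mathfrak m}(I)\cong H^0_{\mathfrak m}(T/I)$. By Theorem 2.4 c), this module is generated in degree $s+1$ and has top degree $2^s+s+p+1$. So $H^1_{\mathfrak m}(D)$ is nonzero in each degree from $s+2$ to $2^s+s+p+2$. This interval contains at least $d$ integers, and the largest multiple $md$ of $d$ in it satisfies $(m+1)d>2^s$.

Local cohomology commutes with taking Veronese submodules [GW78], so $H^1_{\mathfrak m}(D^{(d)})_m\ne0$. Hence $\operatorname{reg} S/\mathfrak p\ge m+1>2^s/d$. We conclude as in Corollary 3.2. ∎

## 4 Examples

In the following three examples $p=2$ and $A=k[z_0,z_1,z_2]$.

**Example 4.1** The module $B_s$ consists of the top $2^s+2$ degrees of the complete intersection of the powers $z_i^{3\cdot2^s}$. Up to a shift, it is therefore the graded dual of $A/\mathfrak m^{2^s+2}$. The first Betti diagrams show the corner moving down while the earlier columns stay linear.

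```
degree |  6 15 10  1     degree | 10 24 15  1     degree | 21 48 28  1
-------+------------     -------+------------     -------+------------
     0 |  6 15 10  -          0 | 10 24 15  -          0 | 21 48 28  -
     1 |  -  -  -  -          1 |  -  -  -  -          1 |  -  -  -  -
     2 |  -  -  -  1          2 |  -  -  -  -          2 |  -  -  -  -
                              3 |  -  -  -  1          3 |  -  -  -  -
                                                       4 |  -  -  -  -
                                                       5 |  -  -  -  1
         B_0                      B_1                      B_2
```

The number of generators is about half the square of the depth of the corner. Idealizing $B_s$ directly would thus give regularity only of order $\sqrt n$.

**Example 4.2** Let $s\ge1$. Besides $z_0,z_1,z_2$, the ring $T_s$ has variables $y_{j,\alpha}$, where $0\le j\le s$ and $\alpha$ is a monomial of degree four in $A$. For $j=0$ we allow only the six monomials whose exponents are at most two. This makes $15s+9$ variables. Computing $R_s$ in degree two shows that $I_s$ is generated by
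$$\begin{array}{ll}
y_{j,\alpha}\,y_{j,\beta} & \text{for all } j,\alpha,\beta,\\[2pt]
y_{j-1,\alpha}\,y_{j,\beta}-y_{j-1,\alpha'}\,y_{j,\beta'} & \text{if } \alpha^2\beta=\alpha'^2\beta',\\[2pt]
y_{0,\alpha}\,y_{1,\beta} & \text{if some } z_i^6 \text{ divides } \alpha^2\beta,\\[2pt]
z_i\,y_{s,\alpha}-z_l\,y_{s,\beta} & \text{if } z_i\alpha=z_l\beta .
\end{array}$$
The product $y_{0,\alpha_0}y_{1,\alpha_1}\cdots y_{s,\alpha_s}$ represents the generator $\alpha_0^{2^s}\alpha_1^{2^{s-1}}\cdots\alpha_s$ of $B_s$. The quadrics in the second line are the rules for carrying in base two.

Here $t_2(R_s)\le4$, while $\operatorname{reg} R_s=2^s+s+2$. For $s=7$ the regularity is $137$, in $114$ variables. This already exceeds the threshold mentioned in [DHS13].

**Example 4.3** The ideal $J$ of Theorem 3.1 lies in a ring with $n\le n_s+\binom{n_s+1}{2}$ variables, where $n_s=15s+9$. With $m=2^s+s+1$, its Betti diagram has the following shape, where an asterisk marks an entry that may be nonzero.

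```
degree |  0  1  2  3  ...  n
-------+--------------------
     0 |  1  -  -  -  ...  -
     1 |  -  *  *  *  ...  *
     2 |  -  -  -  *  ...  *
   ... |  -  -  -  *  ...  *
     m |  -  -  -  *  ...  1
```

For $s=15$ the regularity is $32784$, with at most $27729$ variables. For $s=40$ it exceeds $10^{12}$, with fewer than $190000$ variables.

## References

[ACI15] Avramov, L., Conca, A., Iyengar, S., Subadditivity of syzygies of Koszul algebras, *Math. Ann.* **361** (2015), 511–534.

[BCP99] Bayer, D., Charalambous, H., Popescu, S., Extremal Betti numbers and applications to monomial ideals, *J. Algebra* **221** (1999), 497–512; arXiv:math/9804052.

[BaSt88] Bayer, D., Stillman, M., On the complexity of computing syzygies, *J. Symbolic Comput.* **6** (1988), 135–147.

[BCR11] Bruns, W., Conca, A., Römer, T., Koszul homology and syzygies of Veronese subalgebras, *Math. Ann.* **351** (2011), 761–779.

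[CS05] Caviglia, G., Sbarra, E., Characteristic-free bounds for the Castelnuovo–Mumford regularity, *Compos. Math.* **141** (2005), 1365–1373.

[CKV19] Constantinescu, A., Kahle, T., Varbaro, M., Linear syzygies, hyperbolic Coxeter groups and regularity, *Compos. Math.* **155** (2019), 1076–1097; arXiv:1705.01802.

[DHS13] Dao, H., Huneke, C., Schweig, J., Bounds on the regularity and projective dimension of ideals associated to graphs, *J. Algebraic Combin.* **38** (2013), 37–55; arXiv:1110.2570.

[GW78] Goto, S., Watanabe, K., On graded rings, I, *J. Math. Soc. Japan* **30** (1978), 179–213.

[Gr84] Green, M., Koszul cohomology and the geometry of projective varieties, II, *J. Differential Geom.* **20** (1984), 279–289.

[MM82] Mayr, E., Meyer, A., The complexity of the word problems for commutative semigroups and polynomial ideals, *Adv. Math.* **46** (1982), 305–329.

[Mc12] McCullough, J., A polynomial bound on the regularity of an ideal in terms of half of the syzygies, *Math. Res. Lett.* **19** (2012), 555–565.

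[MP18] McCullough, J., Peeva, I., Counterexamples to the Eisenbud–Goto regularity conjecture, *J. Amer. Math. Soc.* **31** (2018), 473–496.

[Sh69] Shamash, J., The Poincaré series of a local ring, *J. Algebra* **12** (1969), 453–470.

[Ul14] Ullery, B., Designer ideals with high regularity, *Math. Res. Lett.* **21** (2014), 1215–1225.
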